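\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Qh}{\mathcal{Q}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cl}[1]{\langle #1\rangle}

\newcounter{nr}[section]
\renewcommand{\thenr}{\thesection.\arabic{nr}}
\newcommand{\nr}{\par\medskip\noindent\refstepcounter{nr}\thenr\ }
\newenvironment{stm}[1]{\noindent\textsc{#1:} \itshape}{\par\smallskip}
\newenvironment{prf}{\par\noindent\textsc{Proof:} }{\hfill\rule[-.2ex]{.25em}{1.8ex}\par}

\begin{document}

\title[Tracial approximation and homotopy of traces]{On the tracial approximation of simple $\Zh$-stable $C^*$-algebras without real rank zero and without the UCT}
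\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Winter proved, without the Universal Coefficient Theorem (UCT), that separable simple unital $\Zh$-stable $C^*$-algebras with real rank zero and finite decomposition rank are tracially AF. We replace real rank zero by a necessary and sufficient condition, again without the UCT. Let $A$ be a separable simple unital exact tracial $C^*$-algebra whose traces are quasidiagonal. Then the tensor product of $A$ with a UHF algebra has generalized tracial rank at most one if and only if $K_0(A)$ uniformly determines the traces up to homotopy of approximate representations. If the space of continuous affine functions on the state space of $K_0(A)$ has the approximation property, this just means that traces which agree on $K_0(A)$ are homotopic. Winter's theorem and the reduction theorem of Elliott, Gong, Lin and Niu are both special cases. We verify the condition in several situations where neither of these applies.
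\end{abstract}

\maketitle

\section{Introduction}

Tracial approximation, introduced by Lin, connects abstract regularity properties of a simple $C^*$-algebra with concrete building blocks. Winter showed in \cite[Theorem 4.1]{W1} that a separable simple unital $C^*$-algebra is tracially AF if it absorbs the Jiang--Su algebra $\Zh$ and has real rank zero and finite decomposition rank. This is a pure structure theorem. The UCT is needed only afterwards, to classify the algebras.

The regularity hypotheses have since been relaxed. Locally finite decomposition rank is enough \cite{W2}, and finite decomposition rank already implies $\Zh$-stability \cite{W3}. Following the work of Matui and Sato on the monotracial case \cite{MS2}, it was shown in \cite{CETWW} that a finite simple unital nuclear $\Zh$-stable algebra has finite decomposition rank exactly when all its traces are quasidiagonal. Brown has results for non-nuclear algebras \cite{B}. In a recent preprint \cite{L2}, Lin announces that traces on simple unital nuclear algebras are always quasidiagonal, so that nuclearity can replace finite decomposition rank in Winter's theorem; we do not use this. In all these results, approximation by finite-dimensional subalgebras requires that projections separate traces.

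When they do not, one asks whether $A\otimes U$, for $U$ a UHF algebra, is tracially approximated by one-dimensional noncommutative CW complexes, that is, has generalized tracial rank at most one \cite{GLN}. For algebras with finite decomposition rank this is the reduction theorem of Elliott, Gong, Lin and Niu \cite{EGLN}, which extends \cite{EN}. But here the UCT is a hypothesis of the structure theorem itself. Without the UCT, \cite{L2} gives an approximation by images of cones, which are not cut out by almost central projections and carry no $K$-theory.

In this article we find the precise hypothesis behind the two theorems. Call two tracial states of $A$ \emph{homotopic} if they can be approximated by the normalized traces at the two ends of a path of almost multiplicative unital completely positive maps from $A$ to a matrix algebra. Let $A$ be separable, simple, unital, exact and infinite-dimensional, with at least one trace and with all traces quasidiagonal. (Finite decomposition rank gives exactness and both conditions on traces.) Theorem \ref{main} says that $A\otimes U$ has generalized tracial rank at most one if and only if $K_0(A)$ uniformly determines traces up to homotopy, in the sense of \ref{determine}. Suppose the Banach space of continuous affine functions on the state space of $K_0(A)$ has the approximation property, as it does when that state space is finite-dimensional or a simplex. Then the criterion is simply:
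\begin{center}
\emph{any two tracial states which agree on $K_0(A)$ are homotopic.}
\end{center}
The factor $U$ can be omitted if $A$ is $\Zh$-stable and the image of $K_0(A)$ in $\Aff(T(A))$ is dense in its real span. For real rank zero the criterion is automatic and the building blocks are finite-dimensional, which is Winter's theorem.

The criterion can be checked without the UCT. It holds if projections separate just those traces which are invariant under some flow, or under some action of a compact connected group. It passes to homotopy dominated algebras. It follows from the injectivity of $KK(A,\Qh_\omega)\to\Hom(K_0(A),K_0(\Qh_\omega))$, where $\Qh_\omega$ is the ultrapower of the universal UHF algebra, and so we recover the reduction theorem. We also characterize tracial rank at most one, and treat crossed products by amenable groups with torsion, for which the UCT is not known.

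We do not decide whether the criterion holds for \emph{every} simple unital algebra with finite decomposition rank. A counterexample would be a nuclear $C^*$-algebra which fails the UCT; see \ref{open}.

Several ideas come from earlier work. Passing from a factorization on the level of traces to a tracial approximation is due to Winter \cite[Theorem 2.2]{W4}, for finite nuclear dimension and after tensoring with $\Qh$. Our version uses the excision technique behind Matui and Sato's property (SI) \cite{MS1}, and works modulo the trace-kernel ideal as in \cite{KR,S}. Assembling paths of approximate representations into a map to a building block is the strategy of \cite{EN,EGLN}, where the paths are supplied by the UCT. The main new point is that, without any UCT, a trace has a homotopy class in a certain Banach space, and this class is a norm continuous function of the trace.

\section{Tracial approximation and tracial models}

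We fix notation, recall the building blocks, and introduce an external form of tracial approximation.

\nr\label{notation}
Let $A$ be a unital $C^*$-algebra with nonempty tracial state space $T(A)$. Each $x\in K_0(A)$ defines a function $\hat x\in\Aff(T(A))$. We write $H(A)$ for the closed real linear span of these functions; it contains the constants. Throughout, $U$ is an infinite-dimensional UHF algebra. Under the identification $T(A\otimes U)=T(A)$ we have $H(A\otimes U)=H(A)$, and $K_0(A\otimes U)$ has dense image in this space.

A \emph{test} is a pair $L=(\Fh,\varepsilon)$, where $\Fh$ is a finite subset of the unit ball of $A$ and $\varepsilon>0$. We write $(\Fh',\varepsilon')\ge(\Fh,\varepsilon)$ if $\Fh'\supset\Fh$ and $\varepsilon'\le\varepsilon$. An increasing sequence of tests is \emph{exhausting} if the finite sets have dense union in the unit ball and the tolerances tend to $0$. A map $\varphi$ is \emph{$L$-multiplicative} if $\|\varphi(ab)-\varphi(a)\varphi(b)\|<\varepsilon$ for $a,b\in\Fh$.

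We abbreviate `unital completely positive' to u.c.p., and write $\tr$ for the normalized trace on a matrix or UHF algebra. For separable $A$, a \emph{matricial approximation} of $\tau\in T(A)$ is a sequence of u.c.p.\ maps $\varphi_n:A\to M_{k_n}$, asymptotically multiplicative in norm, with $\tr\varphi_n\to\tau$ pointwise. If one exists, $\tau$ is \emph{quasidiagonal}.

\nr\label{facts}
Call $A$ \emph{admissible} if it is separable, simple, unital, exact and infinite-dimensional, and $T(A)\neq\emptyset$. We use the following known facts.
\begin{itemize}
\item[(a)] A separable simple unital infinite-dimensional $C^*$-algebra with finite decomposition rank is admissible and $\Zh$-stable \cite{W3}, and its traces are quasidiagonal \cite[Proposition 8.5]{BBSTWW}.
\item[(b)] If $A$ is admissible, every state on $K_0(A)$ comes from a trace \cite{BR,H}. So $H(A)$ is isometric to the space of continuous affine functions on the state space of $K_0(A)$.
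\item[(c)] If $A$ is admissible and $\tau$ is quasidiagonal, then $\pi_\tau(A)''$ is hyperfinite \cite[Section 4.3]{B}.
\item[(d)] Let $A$ be admissible and $\Zh$-stable. Then $A$ has stable rank one and strict comparison with respect to $T(A)$, and every $x\in K_0(A)$ with $\hat x>0$ is the class of a projection. Moreover, $A$ has real rank zero if and only if $K_0(A)$ has dense image in $\Aff(T(A))$ \cite{R}.
\item[(e)] For $A$ as in (d), the Cuntz semigroup $\Cu(A)$ is the disjoint union of the classes of projections and the lower semicontinuous affine functions $T(A)\to(0,\infty]$. Here $[p]+f=\hat p+f$, $f\le[p]$ means $f\le\hat p$, and $[p]\le f$ means $\hat p<f$ pointwise \cite{BT}.
\end{itemize}

\nr\label{simplex}
An \emph{affine partition of unity} on a compact convex set $T$ is a finite family in $\Aff(T)_+$ with sum $1$.

\begin{stm}{Lemma}
Let $T$ be a metrizable Choquet simplex, $V$ a real Banach space and $f:T\to V$ continuous and affine.
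\begin{itemize}
\item[(i)] For $\eta>0$ there are an affine partition of unity $(g_i)$ and points $\tau_i\in T$ with $\|f(\tau)-\sum_ig_i(\tau)f(\tau_i)\|<\eta$ for all $\tau\in T$.
\item[(ii)] If $V$ is finite-dimensional and $O$ is a convex neighbourhood of $0$ containing $f(T)$, then $f=\sum_lg_l\,u_l$ for an affine partition of unity $(g_l)$ and vectors $u_l\in2O$.
\end{itemize}
\end{stm}

\begin{prf}
By \cite{LL}, $\Aff(T)$ is the closure of an increasing union of subspaces, each spanned by an affine partition of unity $(g_i)$ for which there are $\tau_i$ with $g_i(\tau_i)=1$. The corresponding maps $\tau\mapsto\sum_ig_i(\tau)\tau_i$ converge uniformly to $\id_T$. As $f$ is uniformly continuous, (i) follows.

For (ii), choose a simplex $\Sigma\subset O$ with $0$ in its interior. By (i), $f=\sum_ig_if(\tau_i)+f'$ with $f'(T)\subset\Sigma$. Barycentric coordinates give $f'=\sum_jg'_js_j$, where the $s_j$ are the vertices of $\Sigma$. Take the functions $g_i/2$, $g_j'/2$ and the vectors $2f(\tau_i)$, $2s_j$.
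\end{prf}

\nr\label{ET}
An \emph{Elliott--Thomsen algebra} is an algebra
\[
C=\{(f,x)\in C([0,1],F_2)\oplus F_1\mid f(0)=\mu_0(x),\ f(1)=\mu_1(x)\},
\]
where $F_1$, $F_2$ are finite-dimensional and $\mu_0,\mu_1:F_1\to F_2$ are unital $*$-homomorphisms. We allow $F_2=0$. Let $F_1$ and $F_2$ have $k$ and $r$ simple summands, and let $z^1,\dots,z^r\in\Z^k$ be the rows of the matrix $K_0(\mu_0)-K_0(\mu_1)$. The six-term sequence identifies $K_0(C)$ with the kernel of this matrix and $K_1(C)$ with its cokernel. The irreducible representations of $C$ are the maps $\pi_1,\dots,\pi_k$ onto the summands of $F_1$ and the evaluations at interior points of the $r$ intervals.

By an \emph{interval algebra} we mean a finite direct sum of algebras $M_n$ and $C([0,1],M_n)$. These are Elliott--Thomsen algebras with $K_1=0$.

\nr\label{TAS}
\begin{stm}{Definition}
{\upshape(cf.\ \cite{L1,GLN})} Let $\Sh$ be a class of unital $C^*$-algebras. A simple unital $C^*$-algebra $A$ is TA$\Sh$ if, for every test $(\Fh,\varepsilon)$ and every $0\ne b\in A_+$, there is a nonzero subalgebra $C\subset A$, isomorphic to a member of $\Sh$, whose unit $p$ satisfies $1-p\precsim b$ and
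\[
\|pa-ap\|<\varepsilon,\qquad\dist(pap,C)<\varepsilon\qquad(a\in\Fh).
\]
If $\Sh$ consists of the finite-dimensional, the interval or the Elliott--Thomsen algebras, $A$ is said to be tracially AF, to have tracial rank at most one or to have generalized tracial rank at most one, respectively.
\end{stm}

\nr\label{models}
\begin{stm}{Definition}
Let $A$ be separable and unital with $T(A)\ne\emptyset$, and let $L=(\Fh,\varepsilon)$ be a test. A tracial model for $L$ consists of an Elliott--Thomsen algebra $C$, an $L$-multiplicative u.c.p.\ map $\sigma:A\to C$ and a continuous affine map $\gamma:T(A)\to T(C)$ such that
\begin{itemize}
\item[(M1)] $|\gamma(\tau)(\sigma(a))-\tau(a)|<\varepsilon$ for $a\in\Fh$ and $\tau\in T(A)$,
\item[(M2)] the function $\tau\mapsto\gamma(\tau)(y)$ lies in $H(A)$ for every $y\in K_0(C)$.
\end{itemize}
We say $A$ has tracial models (in $\Sh$) if there is one (with $C\in\Sh$) for every test.
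\end{stm}

Every tracial state of $C$ is a limit of normalized traces of finite-dimensional representations. So if $A$ has tracial models, its traces are quasidiagonal.

Models for $A\otimes U$ restrict to models for $A$. Conversely, models $(C,\sigma,\gamma)$ for $A$ yield models $(C\otimes M_n,\sigma\otimes E_n,\gamma\otimes\tr)$ for $A\otimes U$, where $E_n$ is the trace preserving expectation onto a large matrix subalgebra of $U$.

\nr\label{TAStomodels}
\begin{stm}{Lemma}
Let $\Sh$ be a class of Elliott--Thomsen algebras. An admissible TA$\Sh$ algebra has tracial models in $\Sh$.
\end{stm}

\begin{prf}
Such an algebra $A$ contains arbitrarily many orthogonal equivalent nonzero positive elements, so in \ref{TAS} we can make $\sup_\tau\tau(1-p)$ as small as we like. By nuclearity of $C$ and Arveson's theorem, there are u.c.p.\ maps $\Psi:pAp\to C$ which almost fix any given finite subset of $C$. Fix $\nu\in T(C)$ and put
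\[
\sigma(a)=\Psi(pap),\qquad\gamma(\tau)=\tau|_C+\tau(1-p)\nu .
\]
Then (M2) holds. As $\sigma(a)$ is close to $pap$ on a prescribed finite set, we can also achieve (M1) and $L$-multiplicativity.
\end{prf}

\nr\label{embed}
We need the following theorem of Robert \cite[Theorems 1.0.1 and 3.2.2]{Rob}. If $C$ is an Elliott--Thomsen algebra with $K_1(C)=0$ and $B$ is unital with stable rank one, then every $\Cu$-morphism $\alpha:\Cu(C)\to\Cu(B)$ with $\alpha[1_C]\le[1_B]$ is induced by a $*$-homomorphism $C\to B$.

\begin{stm}{Lemma}
Let $A$ be admissible and $\Zh$-stable, and suppose $K_0(A)$ has dense image in $H(A)$. Let $C$ be an Elliott--Thomsen algebra with $K_1(C)=0$, and let $\gamma:T(A)\to T(C)$ be a continuous affine map satisfying {\upshape(M2)}. Let $t,\eta>0$, and let $e\in A$ be a projection with $\tau(e)>t$ for all $\tau\in T(A)$. Then there is an embedding $\varrho:C\to eAe$ with $\|\tau\varrho-t\gamma(\tau)\|<\eta$ for all $\tau\in T(A)$.
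\end{stm}

\begin{prf}
Choose a faithful $\nu\in T(C)$ which dominates a positive multiple of each $\tr\pi_l$. Let $(y_j)$ be a basis of $K_0(C)\subset\Z^k$, and choose real linear combinations $\nu_i$ of the $\tr\pi_l$ with $\nu_i(y_j)=\delta_{ij}$. For small $s>0$ put $\gamma_1(\tau)=t(1-s)\gamma(\tau)+ts\nu$. The functions $f_j(\tau)=\gamma_1(\tau)(y_j)$ lie in $H(A)$. Choose a homomorphism $\kappa:K_0(C)\to K_0(A)$ with $\widehat{\kappa(y_j)}$ close to $f_j$, and set
\[
\gamma_2(\tau)=\gamma_1(\tau)+\sum_j\big(\tau(\kappa(y_j))-f_j(\tau)\big)\nu_j .
\]
Then $\gamma_2(\tau)=\tau\circ\kappa$ on $K_0(C)$. Taking first $s$ and then the approximation errors small enough, we get, for all $\tau$,
\[
\gamma_2(\tau)\ge ts\nu/2,\qquad\gamma_2(\tau)(1)<\tau(e),\qquad\|\gamma_2(\tau)-t\gamma(\tau)\|<\eta .
\]
In particular, each $\gamma_2(\tau)$ is a faithful positive trace.

Using \ref{facts}(d),(e), define $\alpha:\Cu(C)\to\Cu(A)$ by $\kappa$ on classes of projections. On every other class let $\alpha[a]$ be the function $\tau\mapsto d_{\gamma_2(\tau)}(a)$. This second case occurs precisely when the spectrum of $a$ accumulates at $0$, so $\alpha$ is additive. If in this case $[p]\le[a]$ for a projection $p$, then $[a]=[p]+[c]$ with $c\neq0$, and $\alpha[p]\le\alpha[a]$ by faithfulness. The other cases of monotonicity are immediate.

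An increasing sequence whose supremum is the class of a projection is eventually constant. If $x_n$ increases to any other class $x$, then $\sup_n\alpha(x_n)$ lies below $\alpha(x)$ and has the same rank function, so it equals $\alpha(x)$ by \ref{facts}(e).

Finally, let the spectrum of $a$ accumulate at $0$ and let $\delta>0$. Take a continuous $g:[0,\infty)\to[0,1]$ which vanishes near $0$ and is $1$ on $[\delta,\infty)$. Then
\[
d_{\gamma_2(\tau)}((a-\delta)_+)\le\gamma_2(\tau)(g(a))<d_{\gamma_2(\tau)}(a),
\]
and the middle term is continuous in $\tau$. Compactness of $T(A)$ gives $\alpha[(a-\delta)_+]\ll\alpha[a]$.

So $\alpha$ is a $\Cu$-morphism, and $\alpha[1]\le[e]$. Robert's theorem yields $\varrho:C\to eAe$ inducing $\alpha$. Then $\tau\varrho=\gamma_2(\tau)$, and $\varrho$ is injective by faithfulness.
\end{prf}

\section{The Jiang--Su algebra and approximate summands}

Here we show that, of two maps which agree on traces, one contains almost all of the other as an approximate direct summand. This turns tracial models into tracial approximations.

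\nr\label{ultra}
In this section $A$ is admissible with quasidiagonal traces, and $D$ is admissible and $\Zh$-stable. Fix a free ultrafilter $\omega$ on $\N$. A \emph{limit trace} on the ultrapower $D_\omega$ has the form $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ with $\tau_n\in T(D)$. Let $J$ be the ideal of those $x$ with $\tau(x^*x)=0$ for all limit traces. We use the following facts.
\begin{itemize}
\item[(a)] For a separable $C^*$-subalgebra $S\subset D_\omega$ there is a positive contraction in $J\cap S'$ which acts as a unit on $J\cap S$ \cite[Section 4]{KR}.
\item[(b)] As $A$ is exact, a sequence of nuclear completely positive contractions $A\to D$ induces a nuclear map $A\to D_\omega$ \cite[Proposition 3.3]{D}.
\item[(c)] $\Zh$ contains a unital copy of $C([0,1])$ on which its unique trace $\tau_\Zh$ is Lebesgue measure \cite[Theorem 2.1]{R}. There are unital $*$-homomorphisms $D\otimes\Zh\to D$ sending $d\otimes1$ arbitrarily close to $d$, for $d$ in any given finite set \cite[2.2]{W1}.
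\end{itemize}

\nr\label{modJ}
For nuclear algebras, results of the next kind are in \cite{CETW}. We give a direct proof by convexity.

\begin{stm}{Lemma}
Let $\theta,\iota:A\to D_\omega$ be $*$-homomorphisms, with $\iota$ unital and $\tau\theta=\tau\iota$ for all limit traces $\tau$. Then there is a contraction $y\in D_\omega$ such that $1-y^*y\in J$ and $\iota(a)y-y\theta(a)\in J$ for all $a\in A$.
\end{stm}

\begin{prf}
Fix a test $(\Fh,\varepsilon)$ and representing sequences $(\theta_n(a))$, $(\iota_n(a))$. For a unitary $u\in D$ put
\[
b_{n,u}=\sum_{a\in\Fh}|\iota_n(a)u-u\theta_n(a)|^2 .
\]
We claim that $\omega$-almost every $n$ has the following property: for each $\tau\in T(D)$ there is $u$ with $\tau(b_{n,u})<\varepsilon$.

Otherwise there are traces $\tau_n$ violating this for $\omega$-almost all $n$. Let $(M,\tau)$ be the tracial ultraproduct of the algebras $\pi_{\tau_n}(D)''$. Its centre is the ultraproduct of their centres \cite[Section 4]{FHS}. So, for $z\in M$ positive and central, $\tau(z\,\cdot\,)$ pulls back to a multiple of a limit trace. Hence $\theta$ and $\iota$ induce normal unital $*$-homomorphisms $\pi_{\tau\iota}(A)''\to M$ with the same centre-valued trace. These are unitarily equivalent on each finite-dimensional subalgebra. By \ref{facts}(c) they are approximately unitarily equivalent in $\|\cdot\|_{2,\tau}$. Unitaries of $M$ lift to sequences of unitaries in $D$, and this contradicts the choice of the $\tau_n$.

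Fix $n$ as in the claim. By compactness, finitely many unitaries $u_1,\dots,u_m$ suffice for all traces. The compact convex set $\{(\tau(b_{n,u_i}))_i\mid\tau\in T(D)\}$ is then disjoint from $[\varepsilon,\infty)^m$. Separating the two sets, we find $\lambda_i\ge0$ with sum $1$ such that $\sum_i\lambda_i\tau(b_{n,u_i})<\varepsilon$ for all $\tau$.

Choose pairwise orthogonal positive contractions $z_i\in\Zh$ with $(1-\varepsilon)\lambda_i\le\tau_\Zh(z_i^2)\le\lambda_i$. The contraction $y'=\sum_iu_i\otimes z_i$ satisfies
\[
y'^*y'=1\otimes\sum_iz_i^2,\qquad\sum_{a\in\Fh}|(\iota_n(a)\otimes1)y'-y'(\theta_n(a)\otimes1)|^2=\sum_ib_{n,u_i}\otimes z_i^2 .
\]
Every tracial state of $D\otimes\Zh$ is at least $1-\varepsilon$ on the first element and less than $\varepsilon$ on the second. By \ref{ultra}(c) we obtain a contraction $y_n\in D$ with
\[
\tau(1-y_n^*y_n)\le\varepsilon,\qquad\sum_{a\in\Fh}\tau\big(|\iota_n(a)y_n-y_n\theta_n(a)|^2\big)<2\varepsilon\qquad(\tau\in T(D)).
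\]
Since $A$ is separable and the test was arbitrary, the usual diagonal argument \cite[Lemma 3.1]{KR} gives $y$.
\end{prf}

\nr\label{summand}
\begin{stm}{Lemma}
Let $\theta,\iota:A\to D_\omega$ be $*$-homomorphisms with $\theta$ nuclear. Let $q\le\theta(1)$ be a projection commuting with $\theta(A)$ such that
\begin{equation}\label{room}
\inf\{\tau((1-q)\theta(g))\mid\tau\text{ a limit trace}\}>0\qquad(0\ne g\in A_+).
\end{equation}
Let $(\Fh,\varepsilon)$ be a test, and let $y\in D_\omega$ be a contraction with $1-y^*y\in J$ and $\dist(\iota(a)y-y\theta(a),J)<\varepsilon$ for $a\in\Fh$. Then there is $v\in D_\omega$ with
\[
v^*v=q,\qquad\|\iota(a)v-v\theta(a)\|<\varepsilon\qquad(a\in\Fh).
\]
\end{stm}

\begin{prf}
Choose $x_a\in J$ with $\|\iota(a)y-y\theta(a)-x_a\|<\varepsilon$, and let $X=\{1-y^*y\}\cup\{x_a\mid a\in\Fh\}$. It suffices to find $w$ with $w^*w=q$ and $Xw=0$, whose commutators with $\theta(\Fh)$ are as small as we wish. Indeed, $v=yw$ then satisfies $v^*v=q$ and
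\[
\iota(a)v-v\theta(a)=(\iota(a)y-y\theta(a)-x_a)w+y[\theta(a),w].
\]

By \ref{ultra}(a) there are positive contractions $e,e'\in J$, commuting with $\theta(A)$ and $q$, such that $xe=x$ for $x\in X$ and $ee'=e$. The positive contraction $f=(1-q)(1-e')$ commutes with $\theta(A)$, and $qf=ef=0$. Let $\Gh=\{1\}\cup\{a,a^*,a^*a\mid a\in\Fh\}$ and $0<\delta<1$. We shall construct $s\in\overline{fD_\omega}$ with $\theta(1)s=s$ and
\begin{equation}\label{SI}
\|s^*\theta(a)s-e'\theta(a)\|<\delta\qquad(a\in\Gh).
\end{equation}

Fix a pure state $\lambda$ of $A$. By nuclearity and Choi's description of completely positive maps on matrix algebras, $\theta$ is a point-norm limit of maps $a\mapsto\sum_{i,j}\alpha(a)_{ij}c_i^*c_j$, with $\alpha:A\to M_m$ u.c.p.\ and $c_i\in D_\omega$. As $\pi_\lambda(A)$ contains no nonzero compact operator, the matrix form of Glimm's lemma \cite[Section 1.7]{BO} approximates $\alpha$ by compressions of $\pi_\lambda$. So there are $d_i\in A$ and $c_i\in D_\omega$ with
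\[
\Big\|\theta(a)-\sum_{i,j}\lambda(d_i^*ad_j)c_i^*c_j\Big\|<\delta/2\qquad(a\in\Gh).
\]

Let $\delta'>0$. By excision of pure states \cite{AAP}, there is a positive $g_0\in A$ of norm one with $\|g_0(x-\lambda(x))g_0\|<\delta'/4$ for all the elements $x=d_i^*ad_j$, $a\in\Gh$. Put $g=(g_0-1/2)_+\neq0$. A contraction $r\in\overline{\theta(g)D_\omega}$ can be written as $\theta(g_0)r'$ with $\|r'\|\le2$. It therefore satisfies
\begin{equation}\label{excise}
\|r^*\theta(d_i^*ad_j)r-\lambda(d_i^*ad_j)r^*r\|\le\delta'\qquad(a\in\Gh).
\end{equation}

Put $t_i=c_ie'^{1/2}\in J$, and choose a positive contraction $e''\in J$ with $e''t_i=t_i$ for all $i$. Lift $e''$ and $b=f\theta(g)$ to sequences of positive contractions $(e''_n)$ and $(b_n)$. By \eqref{room} there is $c>0$ such that, for $\omega$-almost all $n$ and all $\tau\in T(D)$, we have $\tau(b_n)>2c$ and
\[
d_\tau((e_n''-1/4)_+)\le4\tau(e_n'')<c<d_\tau((b_n-c)_+).
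\]
Strict comparison gives $r_n\in D$ such that $r_n^*r_n=2(e_n''-1/2)_+$ and $r_nr_n^*$ lies in the hereditary subalgebra generated by $(b_n-c)_+$. Then $r=(r_n)$ is a contraction in $\overline{bD_\omega}$ with $r^*rt_i=t_i$. Set $s=\sum_i\theta(d_i)rt_i$. This element lies in $\overline{fD_\omega}$, and \eqref{excise} gives \eqref{SI} once $\delta'$ is small enough.

Now put $w_0=((1-e')^{1/2}+s)q$. Then $\theta(1)w_0=w_0$. Also $ew_0=0$, whence $Xw_0=0$. As $qs=0$, for $a\in\Gh$ the element
\[
w_0^*\theta(a)w_0=q(1-e')\theta(a)+qs^*\theta(a)sq
\]
is within $\delta$ of $q\theta(a)$. In particular $\|w_0^*w_0-q\|<\delta$. Expanding $[\theta(a),w_0]^*[\theta(a),w_0]$ gives $\|[\theta(a),w_0]\|^2\le4\delta$ for $a\in\Fh$. For small $\delta$, the element $w=w_0(w_0^*w_0)^{-1/2}$, with the inverse taken in $qD_\omega q$, is as required.
\end{prf}

\nr\label{modelstoTAS}
\begin{stm}{Proposition}
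Let $A$ be admissible and $\Zh$-stable, and suppose $K_0(A)$ has dense image in $H(A)$. Let $\Sh$ be a class of Elliott--Thomsen algebras with $K_1=0$. If $A$ has tracial models in $\Sh$, then $A$ is TA$\Sh$.
\end{stm}

\begin{prf}
The traces of $A$ are quasidiagonal by \ref{models}. Let $(\Fh,\varepsilon)$ and $b$ be as in \ref{TAS},with $\Fh=\Fh^*$. Choose $\kappa>0$ with $2\kappa<d_\tau(b)$ for all $\tau\in T(A)$. Take models $(C_n,\sigma_n,\gamma_n)$ in $\Sh$ for an exhausting sequence $(\Fh_n,\varepsilon_n)$ with $\varepsilon_n<\kappa$. Applying Lemma \ref{embed} twice, we find embeddings $\varrho_n:C_n\to A$ and $\varrho_n':C_n\to(1-q_n)A(1-q_n)$, where $q_n=\varrho_n(1)$, such that
\[
\|\tau\varrho_n-(1-\kappa)\gamma_n(\tau)\|<\varepsilon_n,\qquad\|\tau\varrho'_n-(\kappa-\varepsilon_n)\gamma_n(\tau)\|<\varepsilon_n\qquad(\tau\in T(A)).
\]

The maps $(\varrho_n+\varrho_n')\sigma_n$ induce a nuclear $*$-homomorphism $\theta:A\to A_\omega$, whose image commutes with $q=(q_n)$. Let $\iota:A\to A_\omega$ be the constant embedding. By (M1), every limit trace satisfies $\tau\theta=\tau\iota$ and $\tau((1-q)\theta(a))=\kappa\,\tau\iota(a)$. Since $A$ is simple and unital, \eqref{room} follows.

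Apply Lemmas \ref{modJ} and \ref{summand} and lift the resulting partial isometry. For some $n$ we get $v\in A$ with $v^*v=q_n$ and $\|av-v\varrho_n\sigma_n(a)\|<\varepsilon/2$ for $a\in\Fh$. The algebra $v\varrho_n(C_n)v^*\cong C_n$ has unit $p=vv^*$. Each of $ap$, $pa$ and $pap$ is within $\varepsilon/2$ of $v\varrho_n\sigma_n(a)v^*$. Finally $\tau(1-p)<2\kappa$ for all $\tau$, so $1-p\precsim b$.
\end{prf}

\section{Homotopy classes of traces}

In this section we attach to each trace an element of a Banach space built from approximate representations. From \ref{split} to the end of the section, $A$ is admissible and all its traces are quasidiagonal.

\nr\label{homotopic}
\begin{stm}{Definition}
Let $A$ be separable and unital and let $L=(\Fh,\varepsilon)$ be a test. An $L$-representation is an $L$-multiplicative u.c.p.\ map $\varphi:A\to M_n$; we put $\dim\varphi=n$. Two $L$-representations are $L$-homotopic, $\varphi\sim_L\psi$, if they are joined by a point-norm continuous path of $L$-representations.

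Tracial states $\tau_0$ and $\tau_1$ are homotopic if, for every test $L=(\Fh,\varepsilon)$, there are $\varphi_0\sim_L\varphi_1$ with $|\tr\varphi_i(a)-\tau_i(a)|<\varepsilon$ for $a\in\Fh$ and $i=0,1$.
\end{stm}

A trace is homotopic to itself exactly when it is quasidiagonal. Unitarily equivalent $L$-representations are $L$-homotopic. Moreover, if $\varphi$ is an $(\Fh,\varepsilon/2)$-representation and $\psi$ is a u.c.p.\ map into the same matrix algebra, the straight line between them shows that
\begin{equation}\label{line}
\|\varphi(a)-\psi(a)\|<\varepsilon/6\ \text{ for }a\in\Fh\cup\Fh^2\quad\Longrightarrow\quad\varphi\sim_L\psi .
\end{equation}

\nr\label{space}
The $L$-homotopy classes form an abelian semigroup under direct sum. Let $E_L$ be its Grothendieck group tensored with $\R$. We write $[\varphi]\in E_L$ for the class of $\varphi$, and put $\cl\varphi=[\varphi]/\dim\varphi$. Define a seminorm on $E_L$ by
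\[
\|x\|=\inf\Big\{\sum_i|c_i|\ \Big|\ x=\sum_ic_i\cl{\varphi_i}\Big\},
\]
and let $V_L$ be the associated Banach space. Dimension extends to a contractive linear functional $\dim$ on $E_L$ and on $V_L$. For $L'\ge L$ there is a canonical map $E_{L'}\to E_L$, which we suppress from the notation.

Two algebraic remarks will be needed. First, the real linear relations among finitely many classes $[\varphi_i]$ are spanned by the integral ones. Second, if $[\varphi]=[\psi]$ in $E_L$, there are $M\ge1$ and an $L$-representation $\chi$ with
\begin{equation}\label{stable}
M\varphi\oplus\chi\sim_LM\psi\oplus\chi ,
\end{equation}
where $M\varphi$ is the direct sum of $M$ copies of $\varphi$. Exchanging one block at a time, we see that \eqref{stable} holds for every multiple of $M$, with the same $\chi$.

\nr\label{split}
\begin{stm}{Lemma}
Let $L=(\Fh,\varepsilon)$ be a test, and let $\Gh$ consist of the elements of $\Fh\cup\Fh^2$ and their adjoints. Let $\varphi_n,\psi_n:A\to M_{k_n}$ be asymptotically multiplicative u.c.p.\ maps. Embed each $M_{k_n}$ unitally in $\Qh$, and let $\theta,\iota:A\to\Qh_\omega$ be induced by $(\varphi_n)$ and $(\psi_n)$. Suppose there is a contraction $y\in\Qh_\omega$ with $1-y^*y\in J$ and
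\[
\dist(\iota(a)y-y\theta(a),J)<\varepsilon/12\qquad(a\in\Gh).
\]
Then, for each integer $N\ge2$ and $\omega$-almost all $n$, there is an $L$-representation $\beta$ with $\cl{\psi_n}=(1-\frac1N)\cl{\varphi_n}+\frac1N\cl\beta$ in $E_L$.
\end{stm}

\begin{prf}
Write $\Qh=M_{k_n}\otimes M_N\otimes\Qh$, and let $q_n\in M_N$ be a projection of rank $N-1$. Then $q=(q_n)$ satisfies \eqref{room}, because $A$ is simple. Apply Lemma \ref{summand}, lift, and perturb into a matrix subalgebra. For $\omega$-almost all $n$ this gives a multiple $m$ of $N$ and $v\in M_{k_n}\otimes M_m$ with
\[
v^*v=q_n,\qquad\|\psi(a)v-v\varphi(a)\|<\varepsilon/12\qquad(a\in\Gh),
\]
where $\varphi=\varphi_n\otimes1_m$ and $\psi=\psi_n\otimes1_m$. We may assume that $\psi$ is $(\Fh,\varepsilon/2)$-multiplicative. Put $p=vv^*$ and define a u.c.p.\ map by
\[
\psi'(a)=v\varphi(a)v^*+(1-p)\psi(a)(1-p).
\]
For $a\in\Gh$, both terms in
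\[
\psi(a)-\psi'(a)=(\psi(a)v-v\varphi(a))v^*+p\psi(a)(1-p)
\]
have norm less than $\varepsilon/12$. By \eqref{line}, $\psi\sim_L\psi'$. Up to unitary equivalence, $\psi'$ is the direct sum of $m(1-1/N)$ copies of $\varphi_n$ and an $L$-representation $\beta$ of dimension $k_nm/N$. Divide the resulting relation by $k_nm$.
\end{prf}

\nr\label{close}
\begin{stm}{Lemma}
For every test $L$ and integer $N\ge2$ there is $L'=(\Fh',\varepsilon')\ge L$ with the following property. If $\varphi$ and $\psi$ are $L'$-representations with $|\tr\varphi(a)-\tr\psi(a)|<\varepsilon'$ for $a\in\Fh'$, then there is an $L$-representation $\beta$ with
\[
\cl\psi=(1-\tfrac1N)\cl\varphi+\tfrac1N\cl\beta\quad\text{in }E_L.
\]
In particular $\|\cl\psi-\cl\varphi\|\le2/N$ in $E_L$.
\end{stm}

\begin{prf}
Otherwise take counterexamples $\varphi_n,\psi_n$ along an exhausting sequence. Passing to multiples, we may assume $\dim\varphi_n=\dim\psi_n$. The induced maps into $\Qh_\omega$ agree on the unique limit trace. Lemmas \ref{modJ} and \ref{split} now give a contradiction.
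\end{prf}

\nr\label{class}
\begin{stm}{Proposition}
For each test $L$ there is a norm continuous affine map $h_L:T(A)\to V_L$ such that $h_L(\tau)=\lim_n\cl{\varphi_n}$ for every matricial approximation $(\varphi_n)$ of $\tau$. Moreover:
\begin{itemize}
\item[(i)] For $\eta>0$ there is $L'=(\Fh',\varepsilon')\ge L$ such that $\|h_L(\tau)-\cl\varphi\|\le\eta$ whenever $\tau\in T(A)$ and $\varphi$ is an $L'$-representation with $|\tr\varphi(a)-\tau(a)|<\varepsilon'$ for $a\in\Fh'$.
\item[(ii)] Two tracial states $\tau_0,\tau_1$ are homotopic if and only if $h_L(\tau_0)=h_L(\tau_1)$ for all $L$.
\end{itemize}
\end{stm}

\begin{prf}
By Lemma \ref{close}, the sequence $\cl{\varphi_n}$, which is defined for large $n$, is Cauchy and its limit depends only on $\tau$. The same lemma gives (i) and continuity. Direct sums show that $h_L$ preserves rational convex combinations, so $h_L$ is affine.

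Homotopic traces have matricial approximations which are eventually $L$-homotopic term by term. This gives one half of (ii). Conversely, let $h_L(\tau_0)=h_L(\tau_1)$ with $L=(\Fh,\varepsilon)$, and let $\eta>0$. Choose $L$-representations $\varphi_i$ with $|\tr\varphi_i-\tau_i|<\eta$ on $\Fh$ and
\[
\cl{\varphi_0}-\cl{\varphi_1}=\sum_jc_j\cl{\chi_j},\qquad\sum_j|c_j|<\eta .
\]
By \ref{space} the $c_j$ can be taken rational. Move the negative terms to the left and clear denominators. This gives $L$-representations $\psi_i$ with $[\psi_0]=[\psi_1]$ and $\|\tr\psi_i-\tr\varphi_i\|\le2\eta$. Now \eqref{stable}, with $M$ large, gives $L$-homotopic representations whose traces are within $4\eta$ of $\tau_0$ and $\tau_1$ on $\Fh$.
\end{prf}

\nr\label{interior}
Let $P_L\subset E_L$ be the convex hull of the elements $\cl\varphi$. The next lemma will allow us to replace small differences of approximate representations by honest ones.

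\begin{stm}{Lemma}
For every test $L$ there are $L'\ge L$, $0<c<1$ and $o\in P_L$ such that $o+x\in P_L$ for all $x\in E_{L'}$ with $\dim x=0$ and $\|x\|<c$ in $E_{L'}$.
\end{stm}

\begin{prf}
Take $L'=(\Fh',\varepsilon')$ from Lemma \ref{close} with $N=2$. The restrictions to $\Fh'$ of the traces of $L'$-representations form a bounded subset of $\C^{\Fh'}$. So there are $L'$-representations $\psi_1,\dots,\psi_s$ such that the trace of any $L'$-representation $\varphi$ is within $\varepsilon'$ of some $\tr\psi_j$ on $\Fh'$. Put $o=\frac1s\sum_j\cl{\psi_j}$ and $c=\frac1{2s}$. By Lemma \ref{close}, $o-c\cl\varphi$ lies in the cone generated by $P_L$.

Let $x=\sum_ic_i\cl{\varphi_i}$ with $L'$-representations $\varphi_i$ and $\sum_i|c_i|<c$. Then
\[
o+x=\Big(1-\sum_{c_i<0}\frac{|c_i|}c\Big)o+\sum_{c_i<0}\frac{|c_i|}c\big(o-c\cl{\varphi_i}\big)+\sum_{c_i>0}c_i\cl{\varphi_i}
\]
lies in that cone too. If $\dim x=0$, then $\dim(o+x)=1$, so $o+x\in P_L$.
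\end{prf}

\nr\label{determine}
\begin{stm}{Definition}
We say $K_0(A)$ uniformly determines traces up to homotopy if each map $h_L$ is a uniform limit on $T(A)$ of maps
\[
\tau\longmapsto\tau(p_1)w_1+\dots+\tau(p_m)w_m ,
\]
where the $p_j$ are projections in matrix algebras over $A$ and $w_j\in V_L$.
\end{stm}

Here traces are extended to matrices without normalization. It is equivalent to allow finite sums $\sum_jx_j(\tau)w_j$ with $x_j\in H(A)$. It is also equivalent to require $w_j\in E_L$.

\nr\label{AP}
A Banach space has the \emph{approximation property} if its identity map can be approximated, uniformly on each compact set, by bounded operators of finite rank. By \ref{facts}(b) and the proof of Lemma \ref{simplex}, $H(A)$ has this property if the state space of $K_0(A)$ is finite-dimensional or a Choquet simplex.

\begin{stm}{Proposition}
If $K_0(A)$ uniformly determines traces up to homotopy, then any two tracial states which agree on $K_0(A)$ are homotopic. The converse holds if $H(A)$ has the approximation property.
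\end{stm}

\begin{prf}
The first assertion follows from \ref{class}(ii). For the converse, fix $L$ and $\eta>0$. Every bounded functional on $\Aff(T(A))$ has the form $g\mapsto sg(\tau)-s'g(\tau')$ with $s,s'\ge0$. If it is nonzero and vanishes on $H(A)$, then $s=s'$ and $\tau,\tau'$ agree on $K_0(A)$, so $h_L(\tau)=h_L(\tau')$. By the Hahn--Banach theorem, the set
\[
\{f\circ h_L\mid f\in V_L^*,\ \|f\|\le1\}
\]
is therefore contained in $H(A)$. It is bounded and equicontinuous, hence relatively compact.

Choose an operator $\sum_j\lambda_j(\,\cdot\,)x_j$ of finite rank on $H(A)$ which moves each element of this set by less than $\eta$. Extend $\lambda_j$ to $\Aff(T(A))$, write $\lambda_j(g)=s_jg(\tau_j)-s_j'g(\tau'_j)$, and put $w_j=s_jh_L(\tau_j)-s'_jh_L(\tau_j')$. Then $f(w_j)=\lambda_j(f\circ h_L)$ for all $f\in V_L^*$. It follows that $\|h_L(\tau)-\sum_jx_j(\tau)w_j\|\le\eta$ for all $\tau$.
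\end{prf}

\section{The main result}

\nr\label{main}
\begin{stm}{Theorem}
Let $A$ be a separable simple unital exact infinite-dimensional $C^*$-algebra with $T(A)\neq\emptyset$, and let $U$ be an infinite-dimensional UHF algebra. The following are equivalent.
\begin{itemize}
\item[(i)] $A\otimes U$ has generalized tracial rank at most one.
\item[(ii)] All traces of $A$ are quasidiagonal, and $K_0(A)$ uniformly determines traces up to homotopy.
\item[(iii)] $A$ has tracial models.
\end{itemize}
They imply the following condition, and are equivalent to it if $H(A)$ has the approximation property.
\begin{itemize}
\item[(iv)] Any two tracial states of $A$, distinct or not, which agree on $K_0(A)$ are homotopic.
\end{itemize}
If $A$ is $\Zh$-stable and $K_0(A)$ has dense image in $H(A)$, then {\upshape(i)--(iii)} are also equivalent to:
\begin{itemize}
\item[(v)] $A$ has generalized tracial rank at most one.
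\end{itemize}
The building blocks in {\upshape(i)} and {\upshape(v)} can be taken to have $K_1=0$. If all traces are quasidiagonal and $H(A)=\Aff(T(A))$, then {\upshape(i)--(iii)} hold and the building blocks can be taken finite-dimensional.
\end{stm}

\nr\label{necessary}
We isolate the implication from (iii) to (ii), in a slightly more general form.

\begin{stm}{Lemma}
Let $A$ be admissible with quasidiagonal traces. Let $B$ have tracial models, and let $\alpha:A\to B$ be a unital $*$-homomorphism. For every test $L$ of $A$ and $\eta>0$ there are finitely many $x_j\in H(B)$ and $w_j\in V_L$ with
\[
\Big\|h_L(\tau\alpha)-\sum_jx_j(\tau)w_j\Big\|\le\eta\qquad(\tau\in T(B)).
\]
\end{stm}

\begin{prf}
Take $(\Fh',\varepsilon')$ from \ref{class}(i), and a model $(C,\sigma,\gamma)$ of $B$ for $(\alpha(\Fh'),\varepsilon')$. We use the notation of \ref{ET}. A path of unital finite-dimensional representations of $C$, composed with $\sigma\alpha$, is an $L$-homotopy. Running along the $i$-th interval, we see that the linear map
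\[
\Theta:\R^k\to E_L,\qquad\Theta(n)=\sum_ln_l[\pi_l\sigma\alpha],
\]
vanishes on $z^i$. Let $(y_j)$ be a basis of $K_0(C)\subset\Z^k$. Its orthogonal complement in $\R^k$ is spanned by the $z^i$, so $\Theta(n)=\sum_j(n\cdot y_j)w_j$ for some $w_j\in E_L$.

Each unital finite-dimensional representation $\pi$ of $C$ is homotopic to some $\bigoplus_ln_l\pi_l$, and then $n\cdot y_j=\dim\pi\cdot(\tr\pi)(y_j)$. Hence
\[
\cl{\pi\sigma\alpha}=\sum_j(\tr\pi)(y_j)\,w_j .
\]
Given $\tau\in T(B)$, let $\tr\pi$ converge to $\gamma(\tau)$. By (M1) and \ref{class}(i), the left side is eventually within $\eta$ of $h_L(\tau\alpha)$. So we can take $x_j(\tau)=\gamma(\tau)(y_j)$, which lies in $H(B)$ by (M2).
\end{prf}

\medskip
\begin{prf}
(of Theorem \ref{main}) Each of (i) and (v) implies (iii), by Lemma \ref{TAStomodels} and \ref{models}. Next, (iii) implies (ii), by \ref{models} and Lemma \ref{necessary} with $\alpha=\id_A$. The assertions about (iv) follow from Proposition \ref{AP}, since (iv) includes quasidiagonality of all traces.

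We show below that (ii) yields tracial models with $K_1=0$. The algebra $A\otimes U$ is admissible and $\Zh$-stable, and it then has such models too. So Proposition \ref{modelstoTAS} gives (i), and it gives (v) under the additional hypotheses.

If all traces are quasidiagonal and $H(A)=\Aff(T(A))$, then (M2) is void. Given $L=(\Fh,\varepsilon)$, Lemma \ref{simplex}(i) and quasidiagonality provide an affine partition of unity $(g_i)$ and $L$-representations $\varphi_i$ with $|\sum_ig_i(\tau)\tr\varphi_i(a)-\tau(a)|<\varepsilon$ for $a\in\Fh$ and all $\tau$. So $\bigoplus_i\varphi_i$ defines a finite-dimensional model, and Proposition \ref{modelstoTAS} gives the last assertion.

Now assume (ii), and let $L=(\Fh,\varepsilon)$ be a test. We construct a model for $(\Fh,4\varepsilon)$ with $K_1=0$.

\smallskip
\emph{Step 1: making the dependence on $K_0$ exact.} Take $L'$, $c$ and $o$ from Lemma \ref{interior}, and put $\eta=c\varepsilon/6$. Apply Lemma \ref{simplex}(i) to $\tau\mapsto(h_{L'}(\tau),(\tau(a))_{a\in\Fh})$, and approximate the resulting traces $\tau_i$ by $L'$-representations $\varphi_i$. This gives an affine partition of unity $(g_i)$ with
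\begin{equation}\label{first}
\Big\|h_{L'}(\tau)-\sum_ig_i(\tau)\cl{\varphi_i}\Big\|<\eta,\qquad\Big|\tau(a)-\sum_ig_i(\tau)\tr\varphi_i(a)\Big|<\eta
\end{equation}
for all $\tau\in T(A)$ and $a\in\Fh$.

By (ii) there is a finite sum $X=\sum_jx_jw_j$, with $x_j\in H(A)$ and $w_j\in E_{L'}$, which is within $\eta$ of $h_{L'}$. As $\dim h_{L'}=1$, we have $|1-\dim X|<\eta$. Adding the term $(1-\dim X)\cl{\varphi_1}$, we get a sum $X$ of the same form with $\dim X=1$ and $\|X(\tau)-h_{L'}(\tau)\|<2\eta$.

The map $X-\sum_ig_i\cl{\varphi_i}$ is continuous and affine, with values in a finite-dimensional subspace $W\subset E_{L'}$ on which $\dim$ vanishes. Its values lie in $O=\{x\in W\mid\|x\|<3\eta\}$, a convex neighbourhood of $0$ for the usual topology of $W$. By Lemma \ref{simplex}(ii),
\[
X-\sum_ig_i\cl{\varphi_i}=\sum_ng_n'u_n
\]
for an affine partition of unity $(g'_n)$ and vectors $u_n\in W$ with $\|u_n\|<6\eta=c\varepsilon$. In $E_L$ we thus have the identity
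\[
\frac{X+\varepsilon o}{1+\varepsilon}=\frac1{1+\varepsilon}\sum_ig_i\cl{\varphi_i}+\frac\varepsilon{1+\varepsilon}\sum_ng'_n\,(o+u_n/\varepsilon).
\]
By Lemma \ref{interior}, each $o+u_n/\varepsilon$ lies in $P_L$. Write out these convex combinations. We obtain $L$-representations $\beta_1,\dots,\beta_k$ and an affine partition of unity $m_1,\dots,m_k$ with
\begin{equation}\label{exact}
\sum_lm_l(\tau)\cl{\beta_l}=\frac{X(\tau)+\varepsilon o}{1+\varepsilon}\quad\text{in }E_L\qquad(\tau\in T(A)).
\end{equation}
The list of the $\beta_l$ contains the $\varphi_i$, with weights $g_i/(1+\varepsilon)$. The other weights add up to $\varepsilon/(1+\varepsilon)$. So \eqref{first} gives
\begin{equation}\label{traces}
\Big|\tau(a)-\sum_lm_l(\tau)\tr\beta_l(a)\Big|<3\varepsilon\qquad(a\in\Fh,\ \tau\in T(A)).
\end{equation}

\smallskip
\emph{Step 2: one interval for each relation.} Passing to multiples, we may assume that the $\beta_l$ all have the same dimension. The group
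\[
\Lambda=\Big\{z\in\Z^k\ \Big|\ \sum_lz_l[\beta_l]=0\text{ in }E_L\Big\}
\]
has torsion-free quotient, so it is a direct summand of $\Z^k$. Let $z^1,\dots,z^r$ be a basis of $\Lambda$, and let $z^{j,+}$ and $z^{j,-}$ be the positive and negative parts of $z^j$. Applying $\dim$ shows that these two vectors have the same coordinate sum $n_j\ge1$.

By \eqref{stable} there are an $L$-representation $\chi$ and arbitrarily large integers $M$ such that
\[
M\Big(\bigoplus_lz_l^{j,+}\beta_l\Big)\oplus\chi\ \sim_L\ M\Big(\bigoplus_lz_l^{j,-}\beta_l\Big)\oplus\chi\qquad(j=1,\dots,r).
\]
Put $\beta_l'=M\beta_l\oplus\chi$, with $M$ so large that $\|\tr\beta_l'-\tr\beta_l\|<\varepsilon$. Adding $n_j-1$ copies of $\chi$ to both sides gives
\begin{equation}\label{paths}
\bigoplus_lz_l^{j,+}\beta_l'\ \sim_L\ \bigoplus_lz_l^{j,-}\beta'_l\qquad(j=1,\dots,r).
\end{equation}

Let $d=\dim\beta'_l$, $F_1=\bigoplus_{l=1}^kM_d$ and $F_2=\bigoplus_{j=1}^rM_{n_jd}$. Let $\mu_0,\mu_1:F_1\to F_2$ be the unital diagonal maps with multiplicities $z_l^{j,+}$ and $z_l^{j,-}$, and let $C$ be the associated Elliott--Thomsen algebra. The map $(\beta_1',\dots,\beta_k'):A\to F_1$ and the homotopies \eqref{paths} together define an $L$-multiplicative u.c.p.\ map $\sigma:A\to C$. Since the $z^j$ form a basis of a direct summand, the matrix with these rows is surjective. Hence $K_1(C)=0$, and $K_0(C)=\Lambda^\perp\subset\Z^k$.

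Define $\gamma(\tau)=\sum_lm_l(\tau)\tr\pi_l$. By \eqref{traces}, (M1) holds with $4\varepsilon$. To check (M2), let $y\in\Lambda^\perp$. The real relations among the $\cl{\beta_l}$ are spanned by $\Lambda$. So there is a linear functional $f$ on $E_L$, not necessarily bounded, with $f(\cl{\beta_l})=y_l$. Applying it to \eqref{exact}, we get
\[
\gamma(\tau)(y)=\frac1d\sum_lm_l(\tau)y_l=\frac{\sum_jf(w_j)\,x_j(\tau)+\varepsilon f(o)}{d(1+\varepsilon)} .
\]
As a function of $\tau$, this lies in $H(A)$. Thus $(C,\sigma,\gamma)$ is the required model.
\end{prf}

\section{Structure results}

We now apply Theorem \ref{main}. By \ref{facts}(a), the hypotheses of admissibility, $\Zh$-stability and quasidiagonality of traces are all satisfied by separable simple unital infinite-dimensional algebras with finite decomposition rank.

\nr\label{rankone}
Part (i) below contains \cite[Theorem 4.1]{W1}. Part (ii) is its analogue one dimension higher.

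\begin{stm}{Corollary}
Let $A$ be admissible and $\Zh$-stable.
\begin{itemize}
\item[(i)] If $A$ has real rank zero and its traces are quasidiagonal, then $A$ is tracially AF.
\item[(ii)] Suppose $A$ has the same Elliott invariant as some admissible $\Zh$-stable algebra $B$ of tracial rank at most one. Then $A$ has tracial rank at most one if and only if any two tracial states which agree on $K_0(A)$ are homotopic.
\end{itemize}
\end{stm}

\begin{prf}
(i) follows from \ref{facts}(d) and the last assertion of Theorem \ref{main}. In (ii), necessity follows from Lemma \ref{TAStomodels} and Theorem \ref{main}.

For sufficiency, identify $T(A)=T(B)$ and $K_0(A)=K_0(B)$. Modulo torsion, $K_0(B)$ is a noncyclic simple dimension group \cite[Section 6]{L1}. So its state space is a Choquet simplex, and it has dense image in $H(B)=H(A)$ \cite[Chapters 10 and 14]{G}. By Theorem \ref{main} and its proof, $A$ has models $(C,\sigma,\gamma)$ with $K_1(C)=0$. Lemma \ref{embed}, with $e=1$ and $t$ close to $1$, gives $\varrho:C\to B$ with $\tau\varrho$ uniformly close to $\gamma(\tau)$.

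By Lemma \ref{TAStomodels}, $B$ has models $(I,\sigma',\gamma')$ with $I$ an interval algebra. For suitable tests, $\sigma'\varrho\sigma$ is as multiplicative as we wish, $\gamma'(\tau)\sigma'\varrho\sigma$ is uniformly close to $\tau$ on a given finite set containing $1$, and $\sigma'\varrho(1)$ is close to a nonzero projection $p\in I$. Compressing by $p$ and normalizing, we perturb $\sigma'\varrho\sigma$ to a u.c.p.\ map into the interval algebra $pIp$. Together with $\tau\mapsto\gamma'(\tau)|_{pIp}+\gamma'(\tau)(1-p)\nu$, for a fixed $\nu\in T(pIp)$, this is a tracial model for $A$. Now apply Proposition \ref{modelstoTAS}.
\end{prf}

\nr\label{flows}
A topological group is amenable if each of its continuous affine actions on a nonempty compact convex set has a fixed point. Compact groups and abelian groups are examples.

\begin{stm}{Corollary}
Let $A$ be admissible with quasidiagonal traces, and let $\alpha$ be a continuous action of a connected amenable group $G$ on $A$. If $K_0(A)$ separates the $\alpha$-invariant tracial states, then $A\otimes U$ has generalized tracial rank at most one.
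\end{stm}

\begin{prf}
Fix $L$. By \eqref{line}, the subgroup of those $g\in G$ with $h_L(\tau\alpha_g)=h_L(\tau)$ for all $\tau$ contains a neighbourhood of the identity. So it is all of $G$. For the same reason $G$ acts trivially on $K_0(A)$. For $\tau\in T(A)$, choose an invariant trace $\tau'$ in the closed convex hull of the orbit of $\tau$. Then $h_L(\tau')=h_L(\tau)$, and $x(\tau')=x(\tau)$ for $x\in H(A)$.

Let $T^G$ be the set of invariant tracial states. It follows that restriction $H(A)\to\Aff(T^G)$ is isometric. Its range contains the constants and separates points, so it is onto. Approximate $h_L$ within $\eta$ by $\sum_ig_ih_L(\tau_i)$ as in Lemma \ref{simplex}(i), and choose $x_i\in H(A)$ agreeing with $g_i$ on $T^G$. Evaluating at $\tau'$ gives $\|h_L(\tau)-\sum_ix_i(\tau)h_L(\tau_i)\|<\eta$ for all $\tau$. So \ref{main}(ii) holds.
\end{prf}

\smallskip
The separation hypothesis holds whenever $G$ is compact and the fixed point algebra has real rank zero. Using the dual action, we see that the corollary covers every separable simple crossed product $B\rtimes\Z^n$ of finite decomposition rank in which $B$ is unital with real rank zero, whether or not $B$ satisfies the UCT.

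\nr\label{domination}
\begin{stm}{Corollary}
Let $A$ and $B$ be admissible, and let the traces of $A$ be quasidiagonal. Suppose there are unital $*$-homomorphisms $\alpha:A\to B$ and $\beta:B\to A$ with $\beta\alpha$ homotopic to $\id_A$. If $B\otimes U$ has generalized tracial rank at most one, then so does $A\otimes U$.
\end{stm}

\begin{prf}
Let $(\varphi_n)$ be a matricial approximation of $\tau\in T(A)$. By compactness of the interval, $\varphi_n\beta\alpha\sim_L\varphi_n$ for large $n$. So $h_L(\tau)=h_L(\tau\beta\alpha)$. By Lemma \ref{necessary}, this is uniformly approximated by sums $\sum_jx_j(\tau\beta)w_j$ with $x_j\in H(B)$. The functions $\tau\mapsto x_j(\tau\beta)$ lie in $H(A)$.
\end{prf}

\nr\label{KK}
Let $\Rh^\omega=\Qh_\omega/J$ be the tracial ultrapower of the hyperfinite II$_1$ factor. We use the stable uniqueness theorem \cite[Theorem 4.5]{DE} in the following form. Let $A$ be separable, simple, unital and nuclear, and let $\theta,\iota:A\to B$ be unital $*$-homomorphisms with the same $KK$-class. Then, for every test $(\Gh,\delta)$, there are $m\in\N$ and a unitary in $M_{m+1}(B)$ which conjugates $(m+1)\theta$ to within $\delta$ of $\iota\oplus m\theta$ on $\Gh$.

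\begin{stm}{Corollary}
Let $A$ be admissible and nuclear, with quasidiagonal traces.
\begin{itemize}
\item[(i)] If $KK(A,\Qh_\omega)\to\Hom(K_0(A),K_0(\Qh_\omega))$ is injective, then $A\otimes U$ has generalized tracial rank at most one.
\item[(ii)] If $KK(A,\Rh^\omega)\to\Hom(K_0(A),\R)$ is injective, then tracial states which agree on $K_0(A)$ are homotopic. So the conclusion of {\upshape(i)} holds if, in addition, $H(A)$ has the approximation property.
\end{itemize}
\end{stm}

\begin{prf}
Fix $L=(\Fh,\varepsilon)$ and let $\Gh$ be as in Lemma \ref{split}.

(i) Let $p_1=1,p_2,\dots$ be projections over $A$ which generate $K_0(A)$. Choose an exhausting sequence $L_n\ge L$ such that, for every $L_n$-representation $\varphi$ and $j\le n$, the element $\varphi(p_j)$ is within $1/4$ of a projection. Let $r_j(\varphi)$ be the rank of that projection. We claim that, for some $n$, any two $L_n$-representations with the same ranks $r_1,\dots,r_n$ have the same class in $E_L$.

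If not, counterexamples $\varphi_n,\psi_n$ induce unital $*$-homomorphisms $A\to\Qh_\omega$ which agree on $K_0$, hence in $KK$. Apply stable uniqueness with $(\Gh,\varepsilon/6)$, lift the unitary and perturb it into a matrix algebra. By \eqref{line}, for some $n$ a multiple of $(m+1)\varphi_n$ is $L$-homotopic to the same multiple of $\psi_n\oplus m\varphi_n$. So $[\varphi_n]=[\psi_n]$, a contradiction.

Taking direct sums, we see from the claim that each integral relation among the rank vectors of $L_n$-representations also holds among their classes. So there are $w_j\in E_L$ with $[\varphi]=\sum_{j\le n}r_j(\varphi)w_j$ for all $L_n$-representations $\varphi$. Dividing by $\dim\varphi$ and passing to the limit gives $h_L(\tau)=\sum_{j\le n}\tau(p_j)w_j$.

(ii) Let $\tau_0,\tau_1$ agree on $K_0(A)$, and take matricial approximations $(\varphi_n)$ and $(\psi_n)$ of them with equal dimensions. The induced maps into $\Rh^\omega$ have the same $KK$-class. Apply stable uniqueness with $(\Gh,\varepsilon/12)$, and lift the unitary to a contraction in $M_{m+1}(\Qh_\omega)\cong\Qh_\omega$. Lemma \ref{split} then applies to $(m+1)\varphi_n$ and $\psi_n\oplus m\varphi_n$. It gives $\|h_L(\tau_0)-h_L(\tau_1)\|\le2(m+1)/N$ for every $N\geq 2$. As $m$ does not depend on $N$, the traces are homotopic by \ref{class}(ii).
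\end{prf}

\smallskip
The group $K_0(\Qh_\omega)$ is divisible and $K_1(\Qh_\omega)=0$, so the UCT implies the hypothesis of (i). Thus (i) contains the reduction theorem of \cite{EGLN}.

\nr\label{crossed}
The next result applies, for instance, to strongly outer actions on simple tracial algebras. When the group has torsion, these crossed products are not known to satisfy the UCT in general.

\begin{stm}{Corollary}
Let a countable discrete amenable group $G$ act on a separable unital nuclear $C^*$-algebra $B$ satisfying the UCT. Suppose that $A=B\rtimes G$ is admissible and that every trace of $A$ factors through the canonical expectation onto $B$. Then $A\otimes U$ has generalized tracial rank at most one.
\end{stm}

\begin{prf}
By \cite[Theorem B]{S} there is a unitary representation $u$ of $G$ in $\Qh$ with $\tr u_g=0$ for $g\ne1$. Let $G$ act diagonally on $B'=B\otimes\Qh^{\otimes\infty}$, by $\mathrm{Ad}\,u$ on each copy of $\Qh$, and put $A'=B'\rtimes G\supset A$. Untwisting the inner actions shows that $A'=\varinjlim A\otimes\Qh^{\otimes n}$. The connecting maps are induced by
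\[
\Delta:A\to A\otimes\Qh,\qquad\Delta(b\lambda_g)=b\lambda_g\otimes u_g ,
\]
where the $\lambda_g$ are the canonical unitaries. By hypothesis $(\tau\otimes\tr)\Delta=\tau$ for all $\tau\in T(A)$. So $A'$ is admissible and nuclear, and restriction identifies $T(A')$ with $T(A)$ and $H(A')$ with $H(A)$.

For a finite subgroup $K\subset G$, the restriction $u|_K$ is conjugate to the regular representation in a unital copy of $M_{|K|}$ in $\Qh$. So $\Qh$ contains a unital equivariant copy of $C(K)$, and $\Delta|_{B\rtimes K}$ factors through $(B\otimes C(K))\rtimes K\cong M_{|K|}(B)$. Hence $B'\rtimes K$ is an inductive limit of the algebras $M_{|K|}(B)\otimes\Qh^{\otimes n}$ and satisfies the UCT. A crossed product by a countable amenable group satisfies the UCT if the crossed products by all finite subgroups do (\cite[Corollary 9.4]{MN}, \cite[Proposition 6.1]{ELPW}). So $A'$ satisfies the UCT.

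The traces of $A'$ are therefore quasidiagonal \cite{TWW}, and $A'$ has tracial models by Corollary \ref{KK}(i) and Theorem \ref{main}. These restrict to tracial models for $A$.
\end{prf}

\nr\label{open}
Two questions are left open. The first is whether \ref{main}(ii) holds for all separable simple unital infinite-dimensional algebras with finite decomposition rank. By Theorem \ref{main}, this is equivalent to deleting the UCT from the reduction theorem with nothing in its place. When $H(A)$ has the approximation property, Corollary \ref{KK}(ii) shows that it would follow from the injectivity half of the $\Rh^\omega$-UCT problem of \cite[Section 3]{STW}. The second question is whether \ref{main}(iv) implies \ref{main}(ii) without the approximation property.

\end{document}
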